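\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\bs}{\backslash}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\KKK}{{\mathfrak K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bord}{\partial_\infty\wt M}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\bigO}{\operatorname{O}}

\title{A direct proof of the orbital counting theorem\\ in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin proved a counting and equidistribution theorem for
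the images of a point under a conjugacy class of a discrete group of
isometries in negative curvature. We deduce this theorem, and its error
term, directly from the mixing of the geodesic flow. The proof follows
the geodesic lines that join a point at infinity to its image by an
element of the class. It needs neither common perpendiculars nor a
coding, and it also applies to classes that are not equitranslating.
\end{abstract}

\section{Introduction}

Let $\wt M$ be a complete simply connected Riemannian manifold of
dimension at least $2$ with pinched sectional curvature at most $-1$,
and let $x_0\in\wt M$. Let $\Ga$ be a nonelementary discrete group of
isometries of $\wt M$, with quotient $M=\Ga\bs\wt M$. Fix a nontrivial
element $\ga_0\in\Ga$, with conjugacy class $\KKK$ and centraliser $Z$.
The problem, which goes back to Huber \cite{Hub} for compact hyperbolic
surfaces, is to find the asymptotic behaviour of
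$$
N(t)=\card\{\alpha\in\KKK\;:\;d(x_0,\alpha x_0)\leq t\}\;.
$$

We write $\Lambda$ for the limit set of $\Ga$, $\delta$ for its critical
exponent, $\mu$ for its Patterson-Sullivan measure at $x_0$, and $m$ for
the Bowen-Margulis measure on $T^1M$. If $\alpha x_0\neq x_0$, let
$\eta_\alpha\in\bord$ be the endpoint of the ray from $x_0$ through
$\alpha x_0$. The endpoint map is a homeomorphism from $T^1_{x_0}\wt M$
to $\bord$, so the equidistribution of the points $\eta_\alpha$ is the
same thing as that of the initial tangent vectors of the segments
$[x_0,\alpha x_0]$.

Let $C$ be the axis of $\ga_0$, its fixed point set, or a horoball
centred at its fixed point, according to whether $\ga_0$ is loxodromic,
elliptic or parabolic. Put $C_{\ga\ga_0\ga^{-1}}=\ga C$. Let $\Ga_C$ be
the stabiliser of $C$, let $i_\KKK=[\Ga_C:Z]$, and let
$\|\sigma_\KKK\|$ be the mass modulo $\Ga_C$ of the skinning measure of
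$C$ (recalled in Section \ref{sect:equi}). Given an eventually
nondecreasing function $\psi$ tending to $+\infty$, the element $\ga_0$
is {\it $\psi$-equitranslating} if $d(x,C)=\psi(d(x,\ga_0x))$ whenever
$d(x,C)$ is large enough. Error terms are obtained under the following
condition.
\begin{itemize}
\item[(E)] Either $\wt M$ is symmetric and $\Ga$ is a lattice (for
instance an arithmetic one), or $M$ is compact and $m$ is exponentially
mixing for H\"older functions.
\end{itemize}
Our aim is a short proof of the main result of Parkkonen and Paulin
\cite[Theo.~8]{PP15}.

\begin{theo}\label{theo:PP}
Assume that $m$ is finite and mixing, that $\ga_0$ is
$\psi$-equitranslating, that $i_\KKK$ is finite and that
$0<\|\sigma_\KKK\|<+\infty$.

\smallskip\noindent(1) As $t\ra+\infty$, with $\Delta_\eta$ the unit
Dirac mass at $\eta$, we have
$$
N(t)\sim\frac{i_\KKK\,\|\mu\|\,\|\sigma_\KKK\|}{\delta\,\|m\|}\;
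e^{\delta\psi(t)}\;,\qquad
\frac{\delta\,\|m\|}{i_\KKK\,\|\sigma_\KKK\|}\;e^{-\delta\psi(t)}
\!\!\sum_{\alpha\in\KKK,\;0<d(x_0,\,\alpha x_0)\leq t}\!\!
\Delta_{\eta_\alpha}\;\stackrel{*}{\rightharpoonup}\;\mu\;.
$$
(2) Under (E), the error in the first formula is
$\bigO(e^{(\delta-\kappa)\psi(t)})$ for some $\kappa>0$.

\smallskip\noindent(3) Both claims still hold when each $\alpha$ is
counted with the multiplicity
$m_\alpha=1/\card(\Ga_{x_0}\cap\Ga_{C_\alpha})$, provided that no
nontrivial element of $\Ga_{x_0}$ fixes $\Lambda$ pointwise.
\end{theo}

Two hypotheses appear here that are not written in \cite{PP15}. The
proviso in (3) is automatic for lattices, for torsion-free groups and in
dimension $2$. Without it the weighted formula is false, as an example in
Section \ref{sect:equi} shows. The other one is exponential mixing in the
compact case. It is an assumption of \cite[Theo.~3]{PP17}, from which
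\cite{PP15} takes its error term. It holds for compact surfaces by
\cite{Dol}, and for all compact manifolds by Stoyanov's preprint
\cite[Theo.~1.1]{Sto}. For compact orbifolds with no finite manifold
cover it remains an assumption, here as in \cite{PP17}.

We obtain Theorem \ref{theo:PP} from a more general statement that does
not mention $C$. On $\Omega=\{\xi\in\bord:\ga_0\xi\neq\xi\}$, define
$$
h(\xi)=\lim_{y\ra\xi}\Big(d(x_0,y)-\frac12\,d(y,\ga_0y)\Big)\;.
$$
We will see that the measure $e^{\delta h}\mu$ on $\Omega$ is invariant
under $Z$. Let $S_\KKK$ be its mass modulo $Z$.

\begin{theo}\label{theo:main}
If $m$ is finite and mixing and $S_\KKK$ is finite, then as $t\ra+\infty$,
$$
e^{-\frac{\delta}{2}t}\sum_{\alpha\in\KKK,\;0<d(x_0,\,\alpha x_0)\leq t}
\Delta_{\eta_\alpha}\;\stackrel{*}{\rightharpoonup}\;
\frac{S_\KKK}{\delta\,\|m\|}\;\mu\;.
$$
\end{theo}

If $\ga_0$ is loxodromic, then $Z\bs\Omega$ is compact and
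$0<S_\KKK<+\infty$. In particular, the growth rate $\delta/2$ for compact
manifolds \cite[Theo.~1]{PP15} follows.

The proof in \cite{PP15} is a reduction to the counting theorem for common
perpendiculars \cite{PP17}. The work lies in that theorem, which builds
perpendiculars from intersections of dynamical neighbourhoods of normal
bundles. Honaryar \cite{Hon} removed the equitranslating assumption for
compact manifolds by extending the proof of \cite{PP17} to lengths
corrected by functions of the end directions. Our function $h$ plays the
role of these corrections. Baumgartner and Pollicott \cite{BP} treat convex
cocompact groups of CAT$(-1)$ spaces, without error term, using a coding
of the cosets of $Z$ and transfer operators. For trees, see
\cite{KS,BPP}.

We use no earlier counting theorem. Counting by mixing and unfolding is
the method of Margulis \cite{Mar}, see also \cite{EM,Rob}, and Lemma
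\ref{lem:mix} below is the usual thickening argument, as in
\cite{Bab,Rob,OS,PP14}. The simplification comes from what is pushed by
the flow. Instead of the geodesics normal to $C$, we take the geodesic
lines from $\ga_0\xi$ to $\xi$. The unfolded integral is then an explicit
sum over $\KKK$, and each term is evaluated by the triangle inequality for
the visual distance. One test function suffices, and no distinction is
made between the three types of isometries, or between compact and
noncompact quotients.

Section \ref{sect:rappels} contains the background and Lemma
\ref{lem:mix}. Theorem \ref{theo:main} is proved in Section
\ref{sect:count}, and the same proof is made quantitative in Section
\ref{sect:error}. Theorem \ref{theo:PP} is deduced in Section
\ref{sect:equi}.

\section{Visual distances and mixing}\label{sect:rappels}

See \cite{Bou,Rob} for the standard facts in this section. We write
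$|x|=d(x_0,x)$, $|\ga|=|\ga x_0|$ and
$\beta_\xi(x,y)=\lim_{z\ra\xi}d(x,z)-d(y,z)$. The function
$$
\rho(x,y)=e^{\frac12(d(x,\,y)-|x|-|y|)}
$$
extends continuously to pairs of points of $\wt M\cup\bord$, and {\it it
satisfies the triangle inequality} there \cite[Theo.~5.1]{NS}. Its
restriction to $\bord$ is Bourdon's visual distance, with which we endow
$\bord$. Directly from the definition,
\begin{equation}\label{eq:rho}
\rho(x,\xi)^2=e^{-|x|-\beta_\xi(x_0,\,x)}\;,\qquad
\rho(\ga\xi,\ga x_0)\;\rho(\xi,\ga^{-1}x_0)=e^{-|\ga|}\;.
\end{equation}
In particular $\rho(x,\xi)\geq e^{-|x|}$, with equality if $x$ is on the
ray from $x_0$ to $\xi$.

The Patterson-Sullivan measures $\mu_x=e^{-\delta\beta_\cdot(x,\,x_0)}\mu$
are finite, have support $\Lambda$ and satisfy $\ga_*\mu_x=\mu_{\ga x}$.
A vector $v\in T^1\wt M$ with origin $\pi(v)$ and endpoints $v_\pm$ has
Hopf coordinates $(\eta,\xi,r)=(v_-,v_+,\beta_{v_+}(x_0,\pi(v)))$. The
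geodesic flow $g^t$ adds $t$ to $r$, and $m$ is induced by
$$
d\wt m=\rho(\eta,\xi)^{-2\delta}\,d\mu(\eta)\,d\mu(\xi)\,dr\;.
$$
When a group acts properly discontinuously and preserves a measure, the
mass modulo the group is the integral of any Borel function $\chi\geq0$
whose translates add up to $1$. We identify functions on $T^1M$ with
$\Ga$-invariant functions on $T^1\wt M$, and we use Sasaki's distance. If
$v,v'$ have the same coordinates $\xi$ and $r$, then for $t\geq 0$,
\begin{equation}\label{eq:stable}
d(g^tv,g^tv')=\bigO\big(e^{d(\pi(v),\,\pi(v'))-t}\big)\;.
\end{equation}

We fix two kernels. For $0<\epsilon\leq1$, let
$k_\epsilon(s)=\epsilon^{-1}(1-|s|/\epsilon)^+$, a probability density on
$[-\epsilon,\epsilon]$. With $c_0=\frac13\operatorname{diam}\Lambda$, let
$$
a(\eta,\xi)=\frac{(\rho(\eta,\xi)-c_0)^+}
{\int(\rho(\eta,\zeta)-c_0)^+\,d\mu(\zeta)}\;.
$$
The denominator is positive for every $\eta\in\bord$. Hence $a$ is
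Lipschitz, it vanishes when $\rho(\eta,\xi)\leq c_0$, and
$\int a(\eta,\xi)\,d\mu(\xi)=1$ for every $\eta$.

From now on, $m$ is finite and mixing.

\begin{lemm}\label{lem:mix}
Let $\xi\mapsto w(\xi)\in T^1\wt M$ be a Borel map with $w(\xi)_+=\xi$,
defined on a Borel subset of $\bord$, and let $\omega\geq0$ be a
$\mu$-integrable function on this subset. For every bounded, uniformly
continuous, $\Ga$-invariant function $\Phi$ on $T^1\wt M$,
$$
\lim_{t\ra+\infty}\int\Phi(g^tw(\xi))\,\omega(\xi)\,d\mu(\xi)
=\frac{\mu(\omega)\,m(\Phi)}{\|m\|}\;.
$$
\end{lemm}

\dem Let $r_\xi$ be the third coordinate of $w(\xi)$. For $0<\tau\leq1$,
put
$$
F_0(\eta,\xi,r)=\omega(\xi)\,a(\xi,\eta)\,\rho(\eta,\xi)^{2\delta}\,
k_\tau(r-r_\xi)\;,\qquad F=\sum_{\ga\in\Ga}F_0\circ\ga\;.
$$
Then $m(F)=\wt m(F_0)=\mu(\omega)$ and
\begin{equation}\label{eq:thick}
m(F\cdot\Phi\circ g^t)=\iiint\Phi\big(g^{t+s}(\eta,\xi,r_\xi)\big)\,
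k_\tau(s)\,a(\xi,\eta)\,\omega(\xi)\;ds\,d\mu(\eta)\,d\mu(\xi)\;.
\end{equation}
As $F$ is integrable and $\Phi$ is bounded, the left hand side tends to
$\mu(\omega)\,m(\Phi)/\|m\|$ by mixing. By \eqref{eq:stable}, the vector
on the right hand side is eventually within $2\tau$ of $g^tw(\xi)$. By
dominated convergence, the upper limit of the distance between
\eqref{eq:thick} and the integral in the statement is at most
$\mu(\omega)\sup_{d(v,v')\leq2\tau}|\Phi(v)-\Phi(v')|$. Let $\tau\ra0$.
\cqfd

\section{Counting in conjugacy classes}\label{sect:count}

Let $\alpha\in\KKK$. The definition of $\rho$ gives, for $y\in\wt M$,
\begin{equation}\label{eq:h}
|y|-\frac12\,d(y,\alpha y)=-\frac{|\alpha|}{2}-\ln\rho(y,\alpha y)
-\ln\rho(y,\alpha^{-1}x_0)\;.
\end{equation}
This function of $y$ therefore has a limit $h_\alpha(\xi)$ at every
$\xi\in\bord$ not fixed by $\alpha$, given by the same formula. On the set
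of these points, define
$$
w_\alpha(\xi)=(\alpha\xi,\,\xi,\,h_\alpha(\xi))\in T^1\wt M\;,\qquad
\nu_\alpha=e^{\delta h_\alpha}\mu\;.
$$
Replacing $x_0$ by $x$ adds $\beta_\xi(x,x_0)$ to both $h_\alpha(\xi)$ and
the coordinate $r$, and replaces $\mu$ by $\mu_x$. So $w_\alpha$ and
$\nu_\alpha$ do not depend on the base point, and for every $\ga\in\Ga$,
\begin{equation}\label{eq:equiv}
\ga\,w_\alpha(\xi)=w_{\ga\alpha\ga^{-1}}(\ga\xi)\;,\qquad
\ga_*\nu_\alpha=\nu_{\ga\alpha\ga^{-1}}\;.
\end{equation}
We omit the index when $\alpha=\ga_0$. The group $Z$ preserves $\nu$, and
it acts properly discontinuously on $\Omega$ because
$\pi\circ w:\Omega\ra\wt M$ is continuous and equivariant. Fix a Borel
function $\chi\geq0$ on $\Omega$ with $\sum_{z\in Z}\chi\circ z=1$, so
that $S_\KKK=\nu(\chi)$.

The only geometric property of $\KKK$ that we need is that $\alpha x_0$
and $\alpha^{-1}x_0$ are seen from $x_0$ in almost the same direction.

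\begin{lemm}\label{lem:fold}
For $\alpha\in\KKK$ and $p\in\wt M$, we have
$\rho(\alpha^{\pm1}x_0,p)\leq e^{\frac12(d(p,\,\alpha p)-|\alpha|)}$.
Moreover $\rho(\alpha x_0,\alpha^{-1}x_0)\leq
2\,e^{\frac12(|\ga_0|-|\alpha|)}$.
\end{lemm}

\dem The first claim is the inequality
$d(\alpha^{\pm1}x_0,p)\leq|p|+d(p,\alpha p)$. For the second, write
$\alpha=\ga\ga_0\ga^{-1}$, take $p=\ga x_0$ and use the triangle
inequality for $\rho$. \cqfd

\medskip\noindent{\bf Proof of Theorem \ref{theo:main}. } The
$1$-Lipschitz functions $\varphi:\bord\ra[1,2]$ span a dense subspace of
the continuous functions. It is thus enough to fix one of them and to
study
$$
N_\varphi(t)=\sum_{\alpha\in\KKK,\;0<|\alpha|\leq t}\varphi(\eta_\alpha)\;.
$$
Let $\epsilon>0$ be small. The implied constants below do not depend on
$\varphi,\epsilon,\alpha,s,t$.

\medskip\noindent{\bf Step 1: unfolding. } Let
$$
\Phi_0(\eta,\xi,r)=\varphi(\eta)\,a(\eta,\xi)\,e^{-\delta r}\,
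k_\epsilon\big(r+2\ln\rho(\eta,\xi)\big)\;,\qquad
\Phi=\sum_{\ga\in\Ga}\Phi_0\circ\ga\;.
$$
The function $\Phi_0$ is continuous, and supported in a compact set
independent of $\epsilon$. Hence $\Phi$ is bounded and uniformly
continuous. Moreover
$$
m(\Phi)=\wt m(\Phi_0)=\mu(\varphi)\int e^{-\delta s}k_\epsilon(s)\,ds
=\mu(\varphi)\,(1+\bigO(\epsilon))\;.
$$
Put $E(t)=\int\Phi(g^tw(\xi))\,\chi(\xi)\,d\nu(\xi)$ and
$I(s)=\int_0^se^{\delta t}E(t)\,dt$. By Lemma \ref{lem:mix} with
$\omega=\chi\,e^{\delta h}$,
\begin{equation}\label{eq:I}
\lim_{s\ra+\infty}e^{-\delta s}I(s)=\frac{S_\KKK\;m(\Phi)}{\delta\,\|m\|}\;.
\end{equation}
On the other hand, we may sum first over $Z$ and then over
$\Ga/Z\simeq\KKK$. By \eqref{eq:equiv}, this gives
$E(t)=\sum_{\alpha\in\KKK}\int\Phi_0(g^tw_\alpha(\xi))\,d\nu_\alpha(\xi)$.
The vector $g^tw_\alpha(\xi)$ has $r=t+h_\alpha(\xi)$, so the exponentials
cancel and $I(s)=\sum_{\alpha\in\KKK}J_\alpha(s)$, where
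$$
J_\alpha(s)=\int\varphi(\alpha\xi)\,a(\alpha\xi,\xi)
\Big(\int_0^sk_\epsilon(t-L_\alpha(\xi))\,dt\Big)\,d\mu(\xi)
$$
and, by \eqref{eq:h},
$$
L_\alpha(\xi)=-h_\alpha(\xi)-2\ln\rho(\alpha\xi,\xi)
=\frac{|\alpha|}{2}+\ln\frac{\rho(\xi,\alpha^{-1}x_0)}{\rho(\xi,\alpha\xi)}\;.
$$

\noindent{\bf Step 2: evaluation of $J_\alpha(s)$. } Let
$u=e^{-|\alpha|/2}$ be small. We have $\rho(\eta_\alpha,\alpha x_0)=u^2$,
and $\rho(\alpha x_0,\alpha^{-1}x_0)=\bigO(u)$ by Lemma \ref{lem:fold}.
Let
$$
G=\{\xi\in\bord\;:\;\rho(\xi,\alpha^{-1}x_0)\geq c_0\,u/e\}\;.
$$

If $\xi\notin G$, then $\rho(\eta_\alpha,\xi)=\bigO(u)$, so that
$a(\eta_\alpha,\xi)=0$. Furthermore, either $a(\alpha\xi,\xi)=0$ or
$L_\alpha(\xi)<-1$, so that $\xi$ does not contribute to $J_\alpha(s)$.

If $\xi\in G$, then $\rho(\alpha\xi,\alpha x_0)=\bigO(u)$ by
\eqref{eq:rho}. So $\alpha\xi$ is within $\bigO(u)$ of both $\eta_\alpha$
and $\alpha^{-1}x_0$. The first of these two facts gives
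$$
\int_G\varphi(\alpha\xi)\,a(\alpha\xi,\xi)\,d\mu(\xi)
=\int_G\varphi(\eta_\alpha)\,a(\eta_\alpha,\xi)\,d\mu(\xi)+\bigO(u)
=\varphi(\eta_\alpha)+\bigO(u)\;.
$$
The second gives $L_\alpha(\xi)=\frac{|\alpha|}{2}+\bigO(u)$ whenever
$\xi\in G$ and $a(\alpha\xi,\xi)\neq0$.

Hence there is a constant $c_1>0$ such that, if $u\leq c_1\epsilon$, then
$$
J_\alpha(s)=0\ \text{ if }\ s\leq\tfrac{|\alpha|}{2}-2\epsilon\;,\qquad
J_\alpha(s)=\varphi(\eta_\alpha)(1+\bigO(\epsilon))\ \text{ if }\
s\geq\tfrac{|\alpha|}{2}+2\epsilon\;.
$$

\noindent{\bf Step 3: summation. } Every $J_\alpha$ is nondecreasing and
is $\bigO(1)$. By the definition of $\delta$, the number of $\alpha$ with
$u>c_1\epsilon$ is $\bigO(\epsilon^{-2\delta-1})$. Therefore
\begin{equation}\label{eq:sandwich}
\begin{split}
(1-\bigO(\epsilon))\,I(\tfrac t2-2\epsilon)-\bigO(\epsilon^{-2\delta-1})
&\leq N_\varphi(t)\\
&\leq(1+\bigO(\epsilon))\,I(\tfrac t2+2\epsilon)
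+\bigO(\epsilon^{-2\delta-1})\;.
\end{split}
\end{equation}
Multiply by $e^{-\delta t/2}$, let $t\ra+\infty$ using \eqref{eq:I}, and
then let $\epsilon\ra0$. \cqfd

\medskip\rem Let $\Ga$ be a torsion-free orientation-preserving lattice of
the upper halfplane. With $\|\mu\|=2\pi$, we have $\delta=1$,
$\|m\|=4\pi\operatorname{Area}(M)$ and
$$
d\nu(\xi)=\frac{2\,|\ga_0'(\xi)|^{1/2}}{|\xi-\ga_0\xi|}\;d\xi\;.
$$
Thus $N(t)\sim S_\KKK\,e^{t/2}/(2\operatorname{Area}(M))$. For a primitive
$\ga_0$, we find $S_\KKK=2\ell/\sinh\frac\ell2$ if $\ga_0\xi=e^\ell\xi$,
and $S_\KKK=2$ if $\ga_0\xi=\xi+1$. These are the constants of
\cite[Coro.~3]{PP15}.

\section{The error term}\label{sect:error}

In this section we assume (E), and that $i_\KKK$ and $S_\KKK$ are finite.
The letter $\kappa$ denotes a positive constant that may decrease from line
to line. Exponential mixing means that for every $\theta\in\,]0,1]$, there
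is $\kappa>0$ such that
\begin{equation}\label{eq:expmix}
m(F\cdot\Phi\circ g^t)=\frac{m(F)\,m(\Phi)}{\|m\|}
+\bigO\big(e^{-\kappa t}\,\|F\|_\theta\,\|\Phi\|_\theta\big)
\end{equation}
for $t\geq0$ and all bounded $\theta$-H\"older functions $F,\Phi$ on
$T^1M$, where $\|\cdot\|_\theta$ is the H\"older norm. For lattices in
symmetric spaces, this is the exponential decay of matrix coefficients
\cite[\S 2.4 and Appendix]{KM}; one passes from smooth to H\"older
functions by convolution.

We write $\rho_x$ for the function $\rho$ based at $x$ instead of $x_0$. It
satisfies $\rho\geq e^{-|x|}\rho_x$ and, by comparison,
$\rho_x(y,y')\geq\sin\frac12\angle_x(y,y')$. For $0<\tau\leq\frac12$, let
$\Omega_\tau=\{\xi:\rho(\xi,\ga_0\xi)\geq\tau\}$.

\begin{lemm}\label{lem:tail}
The $\nu$-mass of $\Omega-Z\,\Omega_\tau$ modulo $Z$ is
$\bigO(\tau^\kappa)$.
\end{lemm}

\dem This set is empty for small $\tau$ if $Z\bs\Omega$ is compact. That is
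the case if $\ga_0$ is loxodromic. It is also the case if $\ga_0$ is
parabolic, since the stabiliser of a parabolic fixed point of a lattice is
cocompact on $\Omega$, and $i_\KKK$ is finite.

Let $\ga_0$ be elliptic of order $n$, and let $P:\Omega\ra C$ be the
closest point map. Since $\ga_0$ turns every normal vector to $C$ by an
angle at least $2\pi/n$, we have
$\rho(\xi,\ga_0\xi)\geq e^{-|P\xi|}\sin\frac\pi n$. It is thus enough to
show that the complement of a ball of fixed centre and radius $R$ in
$Z\bs C$ has $P_*\nu$-mass $\bigO(e^{-\kappa R})$.

If $M$ is compact, then so is $Z\bs C$, because only finitely many
conjugates of $\ga_0$ fix a point in a given compact set. If $\wt M$ is
symmetric, then $\nu$ is invariant under all the isometries commuting with
$\ga_0$, which include the transvections along $C$. So $P_*\nu$ is a
positive multiple of the volume of $C$, and $Z\bs C$ has finite volume.
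This orbifold is either compact, or locally symmetric of rank one with
finitely many cusps \cite{GR}, and the volume of a cusp decreases
exponentially with the depth. \cqfd

\begin{prop}\label{prop:error}
For every Lipschitz function $\varphi$ on $\bord$,
$$
N_\varphi(t)=\frac{S_\KKK\;\mu(\varphi)}{\delta\,\|m\|}\;e^{\frac\delta2t}
+\bigO\big(\|\varphi\|_{\rm Lip}\;e^{(\frac\delta2-\kappa)t}\big)\;.
$$
\end{prop}

\dem By linearity, we may take $\varphi$, and then $\Phi,E,I$, as in Section
\ref{sect:count}. We need a rate in Lemma \ref{lem:mix}.

First, the Hopf coordinates are H\"older. Indeed, by the curvature bounds,
$g^t$ is $e^{c|t|}$-Lipschitz for some $c\geq1$. If $|\pi(v)|\leq R$ and
$d(v,v')=e^{-cT}\leq1$, then $d(g^{\pm T}v,g^{\pm T}v')\leq1$. The triangle
inequality for $\rho$ through the origins of these vectors gives
$\rho(v_\pm,v'_\pm)=\bigO(e^{R-T})$, and then $|r-r'|=\bigO(e^{2R-T})$ by
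\eqref{eq:rho}. So above the ball $B(x_0,R)$, the coordinates are H\"older
with exponent $\theta=1/c$ and constant $\bigO(e^{2R})$. In particular
$\|\Phi\|_\theta=\bigO(\epsilon^{-2})$.

Next, we replace $\chi$ by a Lipschitz function. Put
$$
q(\xi)=\min\big\{1,\,(\tau^{-1}\rho(\xi,\ga_0\xi)-1)^+\big\}\;,\qquad
\chi_\tau=\frac{q}{\max\{1,\;\sum_{z\in Z}q\circ z\}}\;.
$$
The function $\chi_\tau$ is supported in $\Omega_\tau$. The sum of its
$Z$-translates is at most $1$, and equals $1$ on $Z\,\Omega_{2\tau}$. By
Lemma \ref{lem:tail}, using $\chi_\tau$ instead of $\chi$ changes $S_\KKK$
by $\bigO(\tau^\kappa)$ and $E(t)$ by $\bigO(\tau^\kappa\|\Phi\|_\theta)$.

The distance from $x_0$ to the line from $\eta$ to $\xi$ is
$-\ln\rho(\eta,\xi)+\bigO(1)$. Hence every $v=(\eta,\xi,r)$ satisfies
$|\pi(v)|\leq|r|-2\ln\rho(\eta,\xi)+\bigO(1)$. By \eqref{eq:h}, it follows
that $\pi(w(\Omega_\tau))$ lies in a ball $B(x_0,R)$ with
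$R=\bigO(|\ln\tau|)$. The elements $z\in Z$ such that $z\,\Omega_\tau$ meets
$\Omega_\tau$ then satisfy $|z|\leq2R$. There are at most
$\tau^{-\bigO(1)}$ of them, and each is $e^{2R}$-Lipschitz on $\bord$. Thus
$\chi_\tau$ has Lipschitz norm at most $\tau^{-\bigO(1)}$.

Now take $\omega=\chi_\tau e^{\delta h}$ in the proof of Lemma
\ref{lem:mix}. In Hopf coordinates, $F_0$ has Lipschitz norm at most
$\tau^{-\bigO(1)}$, and it is supported above a ball centred at $x_0$ of
radius $\bigO(|\ln\tau|)$. So $F$ is locally a sum of at most
$\tau^{-\bigO(1)}$ translates of $F_0$, and
$\|F\|_\theta\leq\tau^{-\bigO(1)}$. By \eqref{eq:stable}, the vector in
\eqref{eq:thick} is within $\tau+\tau^{-\bigO(1)}e^{-t}$ of $g^tw(\xi)$.
Together with \eqref{eq:expmix}, this gives
$$
E(t)=\frac{S_\KKK\;m(\Phi)}{\|m\|}
+\bigO\Big(\|\Phi\|_\theta\,
\big(\tau^\kappa+\tau^{-\bigO(1)}e^{-\kappa t}\big)\Big)\;.
$$
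Taking for $2\tau$ a small positive power of $e^{-t}$ and integrating, we get
$$
I(s)=\frac{S_\KKK\;m(\Phi)}{\delta\,\|m\|}\;e^{\delta s}
+\bigO(\epsilon^{-2}e^{(\delta-\kappa)s})\;.
$$
Insert this in \eqref{eq:sandwich}, and take for $\epsilon$ a small positive
power of $e^{-t}$. \cqfd

\section{The case of equitranslating isometries}\label{sect:equi}

We now prove Theorem \ref{theo:PP}. For all three types of isometries,
$\Omega=\bord-\partial_\infty C$. Let $P:\Omega\ra C$ be the closest point
map. The endpoint map identifies the outer unit normal bundle of $C$ with
$\Omega$, and the {\it skinning measure} of $C$ is then, by definition,
$$
d\wt\sigma(\xi)=e^{\delta\beta_\xi(x_0,\,P\xi)}\,d\mu(\xi)\;.
$$
Its mass modulo $Z$ is $i_\KKK\,\|\sigma_\KKK\|$.

\medskip\noindent{\bf Proof of (1) and (2). } Fix $\xi\in\Omega$, and let
$y_s$ be the point at distance $s$ from $C$ on the ray from $P\xi$ to $\xi$.
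Both $\rho(y_s,\xi)$ and $\rho(\ga_0y_s,\ga_0\xi)$ are $\bigO(e^{-s})$. By
\eqref{eq:h} and the triangle inequality for $\rho$, the displacement
$t=d(y_s,\ga_0y_s)$ satisfies
$$
|y_s|-\frac t2=h(\xi)+\bigO(e^{-s})\;.
$$
Similarly,
$|y_s|-s=-2\ln\rho(y_s,P\xi)-|P\xi|=\beta_\xi(x_0,P\xi)+\bigO(e^{-s})$. As
$s\ra+\infty$, the number $t$ takes all large values, and $s=\psi(t)$.
Subtracting, we obtain
$$
\psi(t)=\frac t2+c_\psi+\bigO(e^{-t/2})\;,\qquad\text{where }\
c_\psi=h(\xi)-\beta_\xi(x_0,P\xi)\;.
$$
The left hand formula shows that $c_\psi$ does not depend on $\xi$. Hence
$\nu=e^{\delta c_\psi}\,\wt\sigma$, so that $S_\KKK$ is positive and finite,
and
$$
S_\KKK\;e^{\frac\delta2t}=i_\KKK\,\|\sigma_\KKK\|\;e^{\delta\psi(t)}\,
\big(1+\bigO(e^{-t/2})\big)\;.
$$
Claims (1) and (2) are now Theorem \ref{theo:main} and Proposition
\ref{prop:error}. \cqfd

\medskip Claim (3) has content only when $\Ga_{x_0}$ is nontrivial. It rests
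on the following lemma.

\begin{lemm}\label{lem:fix}
Let $\ga\in\Ga_{x_0}$ be an element that does not fix $\Lambda$ pointwise.
Let $A$ be its fixed point set in $\bord$, and $A_\tau$ the
$\tau$-neighbourhood of $A$. Then $\mu(A)=0$. Under (E), we have
$\mu(A_\tau)=\bigO(\tau^\kappa)$.
\end{lemm}

\dem The set $V$ of unit vectors fixed by $\ga$ is closed and invariant under
the flow, and its translates form a locally finite family. Suppose that
$\mu(A)>0$. Apply Lemma \ref{lem:mix} to the vectors at $x_0$ pointing to
$A$: it shows that the support of $\wt m$ lies in $\Ga V$. So $V$ contains a
nonempty open subset of this support. The pairs of fixed points of
loxodromic elements are dense in $\Lambda\times\Lambda$. Hence there is a
loxodromic $\ga'\in\Ga$ such that $\ga$ fixes pointwise the axis of $\ga'$
and a neighbourhood in $\Lambda$ of its repelling point. The pointwise
stabiliser of the axis is finite, so a positive power of $\ga'$ commutes
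with $\ga$ and preserves $A$. Iterating it gives $\Lambda\subset A$, a
contradiction.

Under (E), balls of radius $\tau\leq1$ in $\bord$ have $\mu$-measure
comparable to $\tau^\delta$, by Sullivan's shadow lemma if $M$ is compact
and by homogeneity otherwise. Let $\zeta\in A$ and $\tau<1$, and let $x$ be
the point on the ray from $x_0$ to $\zeta$ with $e^{-|x|}=\tau$. Let $\xi$
be the endpoint of a ray from $x$ normal to the fixed point set of $\ga$.
This ray makes right angles with the directions of $x_0$ and of the points
of $A$. Hence $\rho(\xi,A)\geq\tau/\sqrt2$ and
$\rho(\xi,x)=\tau/\rho_x(\xi,x_0)\leq\sqrt2\,\tau$. So the ball
$B(\zeta,3\tau)$ contains the ball $B(\xi,\tau/4)$, which misses
$A_{\tau/4}$. Letting $\zeta$ range over a maximal $6\tau$-separated subset
of $A$, we get $\mu(A_{\tau/4})\leq c_2\,\mu(A_{3\tau}-A_{\tau/4})$ for a
constant $c_2$. Thus
$\mu(A_{\tau/4})\leq\frac{c_2}{c_2+1}\,\mu(A_{3\tau})$, and we conclude by
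iteration. \cqfd

\medskip\noindent{\bf Proof of (3). } The group $\Ga_{x_0}$ is finite. It is
therefore enough to fix $\ga\in\Ga_{x_0}-\{e\}$ and to show that the
$\alpha\in\KKK$ with $\ga C_\alpha=C_\alpha$ are negligible.

The displacement of $\ga_0$ is bounded on $C$. This is clear unless $\ga_0$
is parabolic. In that case it is bounded at a given large distance from $C$,
since $\psi$ tends to $+\infty$, and it does not increase along rays towards
the fixed point.

If $\ga C_\alpha=C_\alpha$, then $\ga$ fixes the closest point $p$ to $x_0$
on $C_\alpha$, hence also the ray from $x_0$ through $p$. As $d(p,\alpha p)$
is bounded, we have $|p|\geq\frac{|\alpha|}2-\bigO(1)$, and Lemma
\ref{lem:fold} gives $\rho(\alpha x_0,p)=\bigO(e^{-|\alpha|/2})$. So, with
$A$ as in Lemma \ref{lem:fix},
$$
\rho(\eta_\alpha,A)=\bigO(e^{-|\alpha|/2})\;.
$$
Let $\varphi$ be a $\tau^{-1}$-Lipschitz function with values in $[0,1]$,
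equal to $1$ on $A_\tau$ and to $0$ outside $A_{2\tau}$. If $\tau\,e^{t/4}$
is large enough, the number of these $\alpha$ with $|\alpha|\leq t$ is at
most $N(t/2)+N_\varphi(t)$. Since $\mu(A)=0$, Theorem \ref{theo:main} shows,
by letting $t\ra+\infty$ and then $\tau\ra0$, that this number is
$\operatorname{o}(e^{\delta t/2})$. Under (E), Proposition \ref{prop:error}
and Lemma \ref{lem:fix} bound it by
$\bigO\big(e^{\delta t/2}(\tau^\kappa+\tau^{-1}e^{-\kappa t})\big)$, and we
take for $\tau$ a small positive power of $e^{-t}$. \cqfd

\medskip\rem The proviso in (3) cannot be dropped. Let $\Ga'$ be a
torsion-free orientation-preserving cocompact Fuchsian group, acting on
$\HH^3_\RR$ and preserving a plane and its two sides. Let $\Ga$ be the direct
product of $\Ga'$ with the group generated by the reflection in this plane.
Take $x_0$ in the plane and $\ga_0\in\Ga'-\{e\}$. The hypotheses of Theorem
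\ref{theo:PP} hold, and $m_\alpha=\frac12$ for every $\alpha\in\KKK$. By (1),
the weighted count is asymptotic to only half of the stated value.

\end{document}
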